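\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\normal}{\trianglelefteq}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\centerline{\Large\bf Units of slice and section Burnside rings}
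\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} Bouc computed the unit groups of the slice Burnside ring $\Xi(G)$ and the section Burnside ring $\Gamma(G)$ for abelian groups $G$. We prove structure theorems for both unit groups, valid for every finite group. They give a basis of $\Gamma(G)^\times$ for all nilpotent groups, and a classification of the finite groups whose subgroups all satisfy the same rank formula. The analogous formula for $\Xi(G)^\times$ holds for all subgroups of a nilpotent group exactly when a condition on rational representations is met. It first fails in order~32, and the largest rank of $\Xi(G)^\times$ in order $2^n$ is $2^{\Theta(n^2)}$.

\medskip\noindent{\bf AMS Subject Classification:} 19A22, 20C15, 20D15.

\noindent{\bf Keywords:} Burnside ring, slice, section, unit group, rational representation.\par}

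\section{Introduction}
This paper is about the units of the slice Burnside ring $\Xi(G)$ and of its subring, the section Burnside ring $\Gamma(G)$, which Bouc attached to a finite group $G$ in \cite{slice}. Their unit groups are elementary abelian 2-groups. Bouc characterized the units by conditions on their marks, following Yoshida's criterion \cite{yoshida} for the Burnside ring $B(G)$. He solved these conditions when $G$ is abelian: the two rings then coincide, and the unit group has rank $2r(G)+1$, where $r(G)$ is the number of subgroups of index~2.

Oda, Takegahara and Yoshida \cite{lattice} have extended the criterion to lattice Burnside rings, but we know of no earlier determination of $\Xi(G)^\times$ or $\Gamma(G)^\times$ for a general class of non-abelian groups of even order. More is known about the rank $b(G)$ of $B(G)^\times$. It was found by Matsuda \cite{matsuda} for abelian groups, by Bouc \cite{units} for $p$-groups, after work of Yal\c cin \cite{yalcin}, and by Barsotti \cite{barsotti} for some solvable groups.

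The units that come from $B(G)$ give two lower bounds,
\begin{equation}\label{bounds}
\rk\Xi(G)^\times\geq 2b(G)-1,\qquad \rk\Gamma(G)^\times\geq b(G)+r(G).
\end{equation}
For abelian groups $b(G)=r(G)+1$, and Bouc's theorem says that both are equalities. We describe the remaining units for an arbitrary finite group (Theorems~\ref{main slice} and~\ref{main section}), with the following consequences.
\begin{itemize}
\item The second bound is an equality for every nilpotent group, which gives a basis of $\Gamma(G)^\times$ (Corollary~\ref{nilpotent section}). It is an equality for all subgroups of a finite group $G$ if and only if $G$ has no subquotient in one of three explicit families (Theorem~\ref{range section}).
\item The first bound is an equality for all subgroups of a nilpotent group if and only if, for each 2-subgroup $H$, every simple $\Q H$-module of real type and dimension $>1$ is induced from at least two maximal subgroups (Theorem~\ref{two groups}). This covers groups of class~2 and metacyclic 2-groups, among others. It fails for the holomorph of $C_8$.
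\item For 2-groups, the rank of $\Xi(G)^\times$ is not bounded by a polynomial in $|G|$ (Theorem~\ref{growth}), whereas the rank of $\Gamma(G)^\times$ is less than $2|G|$.
\end{itemize}
The general theorems do not give a closed formula for the rank of every unit group. No such formula is known for $b(G)$ itself (see \cite{presentation}).

Section~\ref{prelim} contains the lemmas common to both rings. Part~I treats the slice ring: Section~\ref{structure} gives the structure theorem, Section~\ref{standard} studies the first bound in general, Section~\ref{nilpotent} deals with nilpotent groups, and Section~\ref{large} constructs large unit groups. Part~II treats the section ring: Section~\ref{section structure} gives the structure theorem, and Section~\ref{section range} the classification.

\section{Units as $\F_2$-valued functions}\label{prelim}
All groups are finite. A \emph{slice} of $G$ is a pair $(T,S)$ with $S\leq T\leq G$. We write $N_G(T,S)=N_G(T)\cap N_G(S)$, and $\gen{T,S}_G$ for the class of $G/S\to G/T$ in $\Xi(G)$. The normal closure of $S$ in $T$ is $S^{\normal T}$, and $S^\infty$ is the last term of the derived series of $S$. The trivial group counts as perfect. The symbol $[\,\cdot\,]\in\F_2$ is $1$ if the enclosed condition holds, and $0$ otherwise.

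\begin{definition}
A map $\theta$ from a group to $\F_2$ is \emph{affine} if $\theta+\theta(1)$ is a homomorphism.
\begin{itemize}
\item $U(G)$ is the space of $G$-invariant $\F_2$-valued functions $f$ on the subgroups of $G$ such that $g\mapsto f(\gen gS)$ is affine on $N_G(S)$, for all $S$.
\item $\Lambda(G)$ is the space of $G$-invariant $\F_2$-valued functions $\lambda$ on the slices of $G$ such that $g\mapsto\lambda(\gen gT,\gen gS)$ is affine on $N_G(T,S)$, for all $(T,S)$.
\item $\Lambda_\Gamma(G)$ consists of the $\lambda\in\Lambda(G)$ with $\lambda(T,S)=\lambda(T,S^{\normal T})$ for all $(T,S)$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Proposition 6.5]{yoshida}; \cite[8.4, 11.2, 15.3]{slice}}]
Writing the marks of a unit as powers of $-1$ gives isomorphisms
$$B(G)^\times\cong U(G),\qquad \Xi(G)^\times\cong\Lambda(G),\qquad\Gamma(G)^\times\cong\Lambda_\Gamma(G).$$
\end{theorem}

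These spaces admit the obvious restriction and inflation maps. If $\lambda\in\Lambda(G)$, then $\lambda(T,-)\in U(T)$, and $T\mapsto\lambda(T,T)$ lies in $U(G)$. The ring homomorphisms $i,j:B(G)\to\Xi(G)$ given by
$$i(G/S)=\gen{S,S}_G,\qquad j(G/S)=\gen{G,S}_G$$
send $f\in U(G)$ to $(T,S)\mapsto f(T)$ and $(T,S)\mapsto f(S)$, respectively.

An affine map takes the same value at $1$ and at any element of odd order. Since groups of odd order are solvable \cite{ft}, every $f\in U(G)$ therefore satisfies
\begin{equation}\label{odd}
f(S)=f(S_1)\quad\text{if $S_1\normal S$ and $|S:S_1|$ is odd.}
\end{equation}
The next lemma is a reduction to 2-subgroups. A similar one is made for $B(G)$ in \cite{presentation}, using Brauer's induction theorem.

\begin{lemma}\label{sylow}
A $G$-invariant function $\lambda$ on slices lies in $\Lambda(G)$ if and only if, for every slice $(T,S)$:
\begin{enumerate}
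\item[(a)] $\lambda(\gen gT,\gen gS)=\lambda(T,S)$ for all $g\in N_G(T,S)$ of odd order;
\item[(b)] $g\mapsto\lambda(\gen gT,\gen gS)$ is affine on every 2-subgroup of $N_G(T,S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Assume them, and consider the class function $\theta(g)=\lambda(\gen gT,\gen gS)+\lambda(T,S)$ on $N=N_G(T,S)$. If $x$ is the 2-part of $g$, then (a), applied to $(\gen xT,\gen xS)$, gives $\theta(g)=\theta(x)$.

Let $P$ be a Sylow 2-subgroup of $N$, and let $\tau:N\to\F_2$ be the transfer of the homomorphism $\theta|_P$. For $x\in P$, the value $\tau(x)$ is a sum of values of $\theta$ at conjugates of powers $x^{m_k}$, where $\sum m_k=|N:P|$. So $\tau(x)=|N:P|\,\theta(x)=\theta(x)$. Both $\tau$ and $\theta$ are class functions depending only on the 2-part, hence $\theta=\tau$.
\end{proof}

\begin{definition}
A \emph{prime pair} in $G$ is a slice $(H,T)$ with $T$ normal of prime index in $H$. A subgroup $S\leq T$ is \emph{stable} for $(H,T)$ if $N_H(S)\not\leq T$.
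\end{definition}

\begin{remark}\label{chain}
Let $C\leq D$ be subgroups of $N_G(T,S)$, with $D$ nilpotent. Join $C$ to $D$ by a chain of prime pairs, multiply by $T$, and remove repetitions. This joins $CT$ to $DT$ by a chain of prime pairs, with indices dividing $|D|$, and $S$ is stable for each of them.
\end{remark}

\begin{lemma}\label{compare}
Let $\lambda\in\Lambda(G)$, and let $(H,T)$ be a prime pair. Let $a$ be the function on subgroups of $H$ equal to $\lambda(T,S)+\lambda(H,S)$ if $S\leq T$, and to $0$ otherwise. Then $a\in U(H)$.
\end{lemma}
\begin{proof}
The function $a$ is $H$-invariant. Let $g\in N_H(S)$. If $S\not\leq T$, then $a(\gen gS)=0$. If $S\leq T$, then
$$a(\gen gS)=\lambda(\gen gT,\gen gS)+\lambda(H,\gen gS),$$
because $\gen gT=H$ when $g\notin T$. Both terms are affine in $g$.
\end{proof}

\begin{lemma}\label{stable}
Let $(H,T)$ be a prime pair of index $p$, and let $a\in U(H)$ vanish on the subgroups not contained in $T$. If $S$ is stable and $g\in N_T(S)$, then $a(\gen gS)=a(S)$. This value is $0$ if $p$ is odd, and $a(S^\infty)$ if $p=2$.
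\end{lemma}
\begin{proof}
The affine map $g\mapsto a(\gen gS)$ on $N_H(S)$ vanishes outside the normal subgroup $N_T(S)$ of index $p$. Being constant on one coset of $N_T(S)$, it is constant on each coset. If $p$ is odd, it is then constant, hence zero.

Let $p=2$, and choose a 2-element $s\in N_H(S)-T$. Suppose that $S$ is not perfect. Then either $S/[S,S]$ has odd order $>1$, or $s$ fixes a non-zero element of $\Hom(S,\F_2)$. So $s$ normalizes a proper normal subgroup $S_1$ of $S$, of odd index or of index~2. The subgroup $S_1$ is stable, and $a(S)=a(S_1)$, by (\ref{odd}) or by the first assertion. Induction gives $a(S)=a(S^\infty)$.
\end{proof}

\bigskip
\centerline{\Large\bf I - The slice Burnside ring}

\section{The unit group}\label{structure}
\begin{notation}
Let $U_0(G)$ be the space of $f\in U(G)$ that vanish on all perfect subgroups. For $N\normal G$, let $U_0(G,N)$ be the space of $f\in U_0(G)$ that vanish on the subgroups not contained in $N$.

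Let $L(G)$ be the space of conjugation invariant families $(f_T)_{T\leq G}$, with $f_T\in U_0(T)$, such that for each prime pair $(H,T)$ the function $f_T+f_H|_T$, extended by zero, lies in $U_0(H,T)$.

For a perfect subgroup $J$, let $U(G;J)$ be the space of $N_G(J)$-invariant functions $F$ on the subgroups $T\geq J$ such that $g\mapsto F(\gen gT)$ is affine on $N_G(T,J)$, for all $T\geq J$. Thus $U(G;\un)=U(G)$.
\end{notation}

By Lemma~\ref{stable}, a family in $L(G)$ satisfies
\begin{equation}\label{agree}
f_T(\gen gS)=f_H(\gen gS)\quad\text{if $S$ is stable for $(H,T)$ and $g\in N_T(S)$.}
\end{equation}

\begin{theorem}\label{main slice}
Let $G$ be a finite group. The formulas
$$f_T(S)=\lambda(T,S)+\lambda(T,S^\infty),\qquad F_J(T)=\lambda(T,J)$$
define an isomorphism
$$\Xi(G)^\times\cong\Lambda(G)\longrightarrow L(G)\oplus\bigoplus_JU(G;J),$$
where $J$ runs through the perfect subgroups up to conjugation. In particular $\Xi(G)^\times\cong B(G)^\times\times L(G)$ when $G$ is solvable.
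\end{theorem}
\begin{proof}
Let $\lambda\in\Lambda(G)$. We first use Lemma~\ref{sylow} to show that $\lambda^\infty(T,S)=\lambda(T,S^\infty)$ lies in $\Lambda(G)$. Fix $(T,S)$ and put $J=S^\infty$. Any $g\in N_G(T,S)$ normalizes $J$, and $(\gen gS)^\infty=J$. If $g$ has odd order, then
$$\lambda(\gen gT,J)=\lambda(\gen gT,\gen gJ)=\lambda(T,J),$$
which is (a). Now let $g$ lie in a 2-subgroup $P$ of $N_G(T,S)$. By Lemmas~\ref{compare} and~\ref{stable}, the value $\lambda(H,\gen gJ)+\lambda(H,J)$ does not change as $H$ runs along a chain from $\gen gT$ to $PT$, chosen as in Remark~\ref{chain}. Hence
$$\lambda(\gen gT,J)=\lambda(\gen gT,\gen gJ)+\lambda(PT,\gen gJ)+\lambda(PT,J).$$
The right hand side is affine on $P$, which is (b).

The condition $\lambda^\infty\in\Lambda(G)$ at the slices $(T,J)$ says that $F_J\in U(G;J)$. Lemma~\ref{compare}, applied to $\lambda+\lambda^\infty$, shows that $(f_T)\in L(G)$. So the map is well defined. It is injective, since $\lambda(T,S)=f_T(S)+\lambda(T,S^\infty)$.

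Given $(F_J)$, there is a unique $G$-invariant function $\lambda$ with $\lambda(T,S)=F_J(T)$ whenever $S^\infty=J$. It lies in $\Lambda(G)$ because $N_G(T,S)\leq N_G(T,S^\infty)$, and its image is $(0,(F_J))$.

Given $(f_T)\in L(G)$, put $\lambda(T,S)=f_T(S)$. If $g\in N_G(T,S)$ has odd order, then (\ref{odd}), (\ref{agree}) and Remark~\ref{chain} give
$$f_{\gen gT}(\gen gS)=f_{\gen gT}(S)=f_T(S).$$
If $g$ lies in a 2-subgroup $P$ of $N_G(T,S)$, then (\ref{agree}) and Remark~\ref{chain} give $f_{\gen gT}(\gen gS)=f_{PT}(\gen gS)$, which is affine on $P$. So $\lambda\in\Lambda(G)$ by Lemma~\ref{sylow}, and its image is $((f_T),0)$.
\end{proof}

\section{Standard units}\label{standard}
\begin{definition}
A unit of $\Xi(G)$ is \emph{standard} if it equals $i(u)j(v)$ with $u,v\in B(G)^\times$. Set
$$E(G)=\{\lambda\in\Lambda(G)\mid\lambda(S,S)=\lambda(G,S)=0\text{ for all }S\leq G\},$$
and $x(G)=\dim E(G)$. Let $L_0(G)$ be the subspace of $L(G)$ defined by $f_G=0$.
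\end{definition}

\begin{lemma}\label{excess}
The standard units form a subgroup of rank $2b(G)-1$, with complement $E(G)$. Thus
$$\rk\Xi(G)^\times=2b(G)-1+x(G).$$
Moreover $x(G)\geq\dim L_0(G)$, with equality if $G$ is solvable.
\end{lemma}
\begin{proof}
The standard units are the functions $f(T)+h(S)$, with $f,h\in U(G)$. If such a function vanishes at all $(S,S)$ and $(G,S)$, then $f=h$ is constant. This gives the rank, and shows that $E(G)$ contains no non-zero standard function. For $\lambda\in\Lambda(G)$, take $h=\lambda(G,-)$ and $f(T)=\lambda(T,T)+h(T)$. Then $\lambda(T,S)+f(T)+h(S)$ lies in $E(G)$.

A standard function that vanishes at all $(T,\un)$ and $(G,S)$ is also zero. So $L_0(G)$, viewed in $\Lambda(G)$, meets the standard units trivially. Finally $L(G)\cong U_0(G)\oplus L_0(G)$, because the restrictions of an element of $U_0(G)$ form a family in $L(G)$. If $G$ is solvable, then $\dim U_0(G)=b(G)-1$, and Theorem~\ref{main slice} gives the equality.
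\end{proof}

\begin{proposition}\label{construction}
Let $N\normal G$ and $a\in U_0(G,N)$. Let $F$ be any conjugation invariant $\F_2$-valued function on the subgroups of $G/N$. Then the functions $f_T=F(TN/N)\,a|_T$ form a family in $L(G)$. If $G/N$ has $c$ conjugacy classes of subgroups, then
$$x(G)\geq(c-1)\dim U_0(G,N).$$
\end{proposition}
\begin{proof}
Let $(H,T)$ be a prime pair. If $TN=HN$, then $f_T=f_H|_T$. Otherwise $H\cap N\leq T$. Then $a|_H$ lies in $U_0(H,T)$, and the extension by zero of $f_T+f_H|_T$ is a multiple of it. So $(f_T)\in L(G)$. The linear map $F\otimes a\mapsto(f_T)$ is injective, as one sees from the subgroups $T\geq N$. Its value lies in $L_0(G)$ when $F(G/N)=0$.
\end{proof}

Inflation embeds $E(G/N)$ in $E(G)$. It also preserves the subspaces $E_\Gamma(G)=E(G)\cap\Lambda_\Gamma(G)$.

\begin{lemma}\label{dihedral}
If a Sylow 2-subgroup of $G$ is not normal, then $G$ has a dihedral subquotient $D$ of order $2p$, for some odd prime $p$. For every such group $D$, one has $E_\Gamma(D)\neq0$.
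\end{lemma}
\begin{proof}
Choose an involution of $G/O_2(G)$. By the Baer--Suzuki theorem, it generates with one of its conjugates a dihedral group which is not a 2-group. This gives $D$.

Let $\lambda$ be the characteristic function of the slices $(T,\un)$ of $D$ with $|T|=2$. The map $g\mapsto\lambda(\gen gT,\gen gS)$ is zero unless $(T,S)$ is one of these slices. In that case $N_D(T,S)$ has order~2, so every map on it is affine. Hence $\lambda\in\Lambda(D)$, and clearly $\lambda\in E_\Gamma(D)$.
\end{proof}

\begin{theorem}\label{range slice}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item For every $H\leq G$, all units of $\Xi(H)$ are standard.
\item $G$ has a normal Sylow 2-subgroup, and $U_0(H,T)=0$ for every prime pair $(H,T)$ in $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition 1 implies Condition 2, by Lemma~\ref{dihedral} and Proposition~\ref{construction}. Condition~2 passes to subgroups and implies solvability, so for the converse it suffices to prove $L_0(G)=0$.

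Let $(f_T)\in L_0(G)$. By hypothesis $f_T=f_H|_T$ for every prime pair, hence whenever $T$ is subnormal in $H$. So $f_Q=0$ for every subgroup $Q$ of the Sylow 2-subgroup $P$. Then (\ref{odd}) gives $f_T(S)=f_T(S\cap P)=f_{T\cap P}(S\cap P)=0$.
\end{proof}

\section{Nilpotent groups}\label{nilpotent}
Let $G=P\times O$ be nilpotent, where $P$ is a 2-group and $O$ has odd order. For $\lambda\in\Lambda(G)$,
$$\lambda(T,S)=\lambda(T,S\cap P)=\lambda(T\cap P,S\cap P).$$
The first equality is (\ref{odd}). For the second, follow a composition series of $T\cap O$, using $\lambda(\gen gT_1,S_1)=\lambda(\gen gT_1,\gen gS_1)=\lambda(T_1,S_1)$ for $g\in N_G(T_1,S_1)$ of odd order. So inflation gives $\Lambda(P)\cong\Lambda(G)$, and likewise $U(P)\cong U(G)$. It is therefore enough to study 2-groups.

A simple $\Q P$-module $V$ has \emph{real type} if $k=\End_{\Q P}(V)$ is a field that embeds in $\R$. Then $V_\R=\R\otimes_kV$ is an absolutely simple $\R P$-module, with the same kernel as $V$. In the language of \cite{units}, these are the modules whose type is trivial, of order~2, or dihedral. Let $R_\Q(P)$ be the rational representation group.

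\begin{theorem}[{Bouc \cite[Section 7]{units}}]
Let $P$ be a 2-group. For each $f\in U(P)$ there is a unique homomorphism $\hat f:R_\Q(P)\to\F_2$ such that $\hat f(\Q[P/S])=f(S)$ for all $S$. The rank $b(P)$ is the number of simple $\Q P$-modules of real type.
\end{theorem}

For $V$ of real type, tom Dieck's construction \cite{dieck} gives a unit $u_V\in B(P)^\times$ with marks $(-1)^{\dim V_\R^S}$. The associated homomorphism is $1$ on $V$ and $0$ on the other simple modules. So the $u_V$ form a basis of $B(P)^\times$, and \emph{the maps $\hat f$ are exactly the homomorphisms that vanish on the simple modules not of real type}. Restricting $f$ to a subgroup $M$ amounts to composing $\hat f$ with $\Ind_M^P$.

\begin{definition}
A simple $\Q P$-module is \emph{exceptional} if it has real type and is induced from exactly one maximal subgroup of $P$. The \emph{twist class} of $V$ is the set of isomorphism classes of the modules $V\otimes\eta$, for $\eta\in\Hom(P,\{\pm1\})$. Let $e(P)$ be the number of twist classes of exceptional modules.
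\end{definition}

A simple module is induced from a maximal subgroup $M$ if and only if its restriction to $M$ is not simple. This depends only on its twist class.

\begin{lemma}\label{exceptional}
Let $M$ be a maximal subgroup of the 2-group $P$. For each twist class $\mathcal O$ of exceptional modules induced from $M$, define $a_{\mathcal O}\in U(P)$ by $\hat a_{\mathcal O}(V)=[V\in\mathcal O]$ for $V$ simple. Then $a_{\mathcal O}\in U_0(P,M)$. If $U_0(H,T)=0$ for all prime pairs with $H<P$, these elements form a basis of $U_0(P,M)$.
\end{lemma}
\begin{proof}
Define $a_{\mathcal O}$ in the same way for any twist class $\mathcal O$ of modules of real type and dimension $>1$. Such a class exists only if $P$ is not cyclic. We have $a_{\mathcal O}(P)=0$.

Let $M'=\ker\varepsilon$ be a maximal subgroup from which the members of $\mathcal O$ are not induced. We claim that $a_{\mathcal O}|_{M'}=0$. Let $W$ be a simple $\Q M'$-module. The module $\Ind_{M'}^PW$ has length at most~2, since its restriction to $M'$ has length~2. If it is simple, it is not in $\mathcal O$. Otherwise it has a simple summand $Y$ which restricts to $W$, and then
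$$\Ind_{M'}^PW\cong Y\oplus(Y\otimes\varepsilon).$$
In both cases $\hat a_{\mathcal O}(\Ind_{M'}^PW)=0$, proving the claim.

As $a_{\mathcal O}\neq0$, the members of $\mathcal O$ are induced from at least one maximal subgroup. If $M$ is the only one, the claim shows that $a_{\mathcal O}$ vanishes on $\un$ and on all subgroups not contained in $M$. So $a_{\mathcal O}\in U_0(P,M)$.

Now assume the additional hypothesis, and let $a\in U_0(P,M)$. For each maximal subgroup $M'=\ker\varepsilon$ other than $M$, we have
$$a|_{M'}\in U_0(M',M'\cap M)=0.$$
Also $a(P)=0$, and $a(M)=0$ by Lemma~\ref{stable}. So $\hat a$ vanishes on the modules of dimension~1, and $a=0$ if $P$ is cyclic.

Suppose that $P$ is not cyclic. The map $\hat a$ vanishes on all modules induced from a maximal subgroup $M'\neq M$, in particular on $V\oplus(V\otimes\varepsilon)$ for every $V$. These characters $\varepsilon$ generate $\Hom(P,\{\pm1\})$, so $\hat a$ is constant on twist classes. Hence the simple modules on which $\hat a$ is non-zero form a union of twist classes of exceptional modules induced from $M$. The $a_{\mathcal O}$ therefore span $U_0(P,M)$, and they are clearly independent.
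\end{proof}

\begin{theorem}\label{two groups}
Let $P$ be a 2-group. Then
$$\rk\Xi(P)^\times\geq2b(P)-1+e(P),$$
with equality if no proper subgroup of $P$ has an exceptional module. Consequently, for a nilpotent group $G$, the following are equivalent:
\begin{enumerate}
\item $\rk\Xi(H)^\times=2b(H)-1$ for all $H\leq G$.
\item No 2-subgroup of $G$ has an exceptional module.
\end{enumerate}
\end{theorem}
\begin{proof}
Extending each $f_M$ by zero gives a linear map
$$\rho:L_0(P)\longrightarrow\bigoplus_{M\text{ maximal}}U_0(P,M).$$
For $a\in U_0(P,M)$, the family $f_T=[T\leq M]\,a|_T$ lies in $L_0(P)$, by Proposition~\ref{construction}. Its image has $M$-component $a$, and its other components are zero. So $\rho$ is surjective, and $x(P)\geq e(P)$ by Lemmas~\ref{excess} and~\ref{exceptional}.

Suppose that $e(H)=0$ for all $H<P$. By induction on $|H|$, Lemma~\ref{exceptional} gives $U_0(H,T)=0$ for all prime pairs with $H<P$. The target of $\rho$ then has dimension $e(P)$. Moreover $f_T=f_M|_T$ whenever $T\leq M$, so $\rho$ is injective. The last assertion follows from the reduction to 2-groups.
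\end{proof}

\begin{corollary}\label{classes}
Let $G$ be nilpotent, and suppose that its Sylow 2-subgroup $P$ satisfies one of the following conditions:
\begin{enumerate}
\item $P$ has an abelian subgroup of index at most 2;
\item $P$ is metacyclic;
\item the Frattini subgroup $\Phi(P)$ is elementary abelian;
\item $P$ has class at most 2.
\end{enumerate}
Then $\Xi(G)^\times$ has a basis consisting of $-1$ and the inflations of $i(u_V)$ and $j(u_V)$, where $V$ runs through the non-trivial simple $\Q P$-modules of real type.
\end{corollary}
\begin{proof}
Each condition passes to subquotients. So it suffices to show that a faithful simple $\Q P$-module $V$ of real type and dimension $>1$ is induced from two maximal subgroups. The centre of $P$ embeds in a real field, so it has order~2, and $P$ is not abelian.

In Case 1, $V_\R$ has dimension~2, so $P$ is dihedral. Its unique faithful simple module has dimension $|P|/4$. It is induced from any Klein four subgroup, by a sign character which is non-trivial on $Z(P)$. So it is induced from both non-cyclic maximal subgroups.

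In Case 2, let $A\normal P$ with $A$ and $P/A$ cyclic. Then $|A|\geq4$. The complex characters of $A$ occurring in $V_\R$ are faithful and form one $P$-orbit, closed under inversion. So the cyclic image of $P$ in $\Aut(A)$ contains the inversion, which is not a square. This image therefore has order~2. As $C_P(A)$ is abelian, Case~1 applies.

In Case 3, choose $J\geq\Phi(P)$ minimal such that $V_\R=\Ind_J^PW$ for some $\R J$-module $W$. Let $\bar J$ and $\bar\Phi$ be the images of $J$ and $\Phi(P)$ in $GL(W)$. By Clifford theory and minimality, any normal elementary abelian subgroup of $\bar J$ containing $\bar\Phi$ acts by scalars. This applies first to $\bar\Phi$, and then to $\gen t\bar\Phi$ for any involution $t\in\bar J$. So $\bar J$ has at most one involution, and exponent at most~4. It thus embeds in $Q_8$. Since $W$ is real and absolutely simple, it has dimension~1. Hence $V$ is induced from a sign character of $J$. If $|P:J|\geq4$, then $J$ lies in several maximal subgroups. Otherwise $\dim V=2$, and $P$ is dihedral.

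In Case 4, $[P,P]=Z(P)$ has order~2. So squares are central, and Case~3 applies.
\end{proof}

\begin{example}
Groups of order dividing 16 fall under Case~1. Let $P$ be the holomorph of $C_8$, that is, the group of order 32 of maps $t\mapsto\alpha t+\beta$ of $\Z/8\Z$, with $\alpha$ odd. The quotient $P/Z(P)\cong D_8\times C_2$ has ten simple modules, all of real type and none exceptional. The remaining simple module is $V=\Q(\zeta)$, where $\zeta$ has order~8, with action $\zeta^t\mapsto\zeta^{\alpha t+\beta}$. It is absolutely simple, so $b(P)=11$.

Five of the seven maximal subgroups contain $t+1$ or $5t+1$. These elements have minimal polynomial $X^4+1$ on $V$, so those five subgroups act irreducibly. The sixth is $\gen{t+2,\,5t,\,1-t}$. It is non-abelian, and its central element $5t+2$ makes $V$ a plane over $\Q(\sqrt{-1})$, so it also acts irreducibly. The seventh, where $\beta$ is even, preserves $\Q(\zeta^2)$. Thus $e(P)=1$, and
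$$\rk\Xi(P)^\times=22>21=2b(P)-1.$$
\end{example}

\section{Large unit groups}\label{large}
\begin{theorem}\label{growth}
For each $k\geq1$ there is a group $P$ of order $2^{3k+3}$ with $x(P)\geq2^{\lfloor k^2/4\rfloor}$. The largest rank of $\Xi(P)^\times$ among groups of order $2^n$ is $2^{\Theta(n^2)}$.
\end{theorem}
\begin{proof}
Let $A$ be the free $\Z/4\Z$-module with basis $e_0,\dots,e_k$, and put $z=2e_0$. For $1\leq m\leq k$, let $s_m$ send $e_m$ to $e_0-e_m$ and fix the other basis vectors. These automorphisms generate a group $C\cong(C_2)^k$. Set
$$R=A\rtimes\{\pm1\},\qquad P=A\rtimes(\{\pm1\}\times C).$$
We construct a non-zero element of $U_0(P,R)$.

Let $\mathcal B$ be the set of complements of $\gen{e_0}$ in $A$. For $B\in\mathcal B$, let $W_B$ be the real plane representation of $R/B\cong D_8$. The function
$$a(S)=\sum_{B\in\mathcal B}\dim W_B^S\pmod2$$
lies in $U_0(R)$ and is $P$-invariant. The dimension of $W_B^S$ is odd exactly when $S\not\leq A$ and $S\cap A\leq B$. The $B\in\mathcal B$ containing $S\cap A$ correspond to the homomorphisms $A/(S\cap A)\to\Z/4\Z$ that send $e_0$ to $1$. Their number is $0$ if $z\in S$, and $|A:S\cap A|/4$ otherwise. Therefore
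$$a(S)=1\iff S\not\leq A\text{ and }S\cap A\in\mathcal B.$$
In particular $a\neq0$. Extend $a$ by zero to the subgroups of $P$.

To see that $a\in U(P)$, suppose that $a(\gen gS)=1$ for some $g\in N_P(S)$. It is enough to show that $N_P(S)\leq R$. Put $B=\gen gS\cap A\in\mathcal B$. The derived subgroup of $\gen gS$ is $2B$, and it lies in $S$. So $S\cap2A=2B$, and $N_P(S)$ normalizes $2B$. Now $2B$ is the kernel of a linear form $\ell:2A\to\F_2$ with $\ell(z)=1$. The group $R$ acts trivially on $2A$, while $s_m$ changes $\ell(2e_m)$ and no other $\ell(2e_{m'})$. So the stabilizer of $\ell$ in $P$ is $R$, as required.

The group $P/R\cong(C_2)^k$ has at least $2^{\lfloor k^2/4\rfloor}$ subgroups of rank $\lfloor k/2\rfloor$, and Proposition~\ref{construction} gives the first assertion. Inflation to a direct product with a cyclic group handles the other orders. For the upper bound, a group of order $2^n$ has at most $2^{n^2}$ subgroups, hence at most $2^{2n^2}$ slices.
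\end{proof}

\bigskip
\centerline{\Large\bf II - The section Burnside ring}

\section{The unit group}\label{section structure}
\begin{notation}
Put $T^*=\Hom(T,\F_2)$. For $X\subseteq T^*-\{0\}$, define $d_X\in U(T)$ by
$$d_X(S)=\sum_{\chi\in X}[S\leq\ker\chi].$$
For $T\leq H$ and $X\subseteq H^*-\{0\}$, let $\Res_TX$ be the set of non-zero elements of $T^*$ that have an odd number of extensions in $X$.
\end{notation}

Subsets are added by symmetric difference. The operation $\Res$ is linear and transitive, and
\begin{equation}\label{restriction}
d_{\Res_TX}(S)=d_X(S)+d_X(T)\qquad(S\leq T).
\end{equation}
If $T\normal H$ has odd index, restriction identifies $H^*$ with $(T^*)^H$.

The following lemma is the known description of the units in the span of the sets $T/N$, for $N\normal T$. See \cite{matsuda} for abelian groups, and \cite[Section 2.4]{wakatake} for the general statement.

\begin{lemma}\label{normal}
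Let $f\in U(T)$ satisfy $f(T)=0$, and $f(S)=f(S^{\normal T})$ for all $S$. Then $f=d_X$ for a unique $X\subseteq T^*-\{0\}$.
\end{lemma}
\begin{proof}
The only candidate is $X=\{\chi\neq0\mid f(\ker\chi)=1\}$. The function $f'=f+d_X$ vanishes on the subgroups of index at most~2. If $f'\neq0$, choose $S\normal T$ maximal with $f'(S)=1$. The affine map $g\mapsto f'(\gen gS)$ on $T$ is then the characteristic function of $S$. This forces $|T:S|\leq2$, a contradiction.
\end{proof}

\begin{definition}
Let $K(G)$ be the space of conjugation invariant families $(X_T)_{T\leq G}$, with $X_T\subseteq T^*-\{0\}$, such that for each prime pair $(H,T)$:
\begin{enumerate}
\item[(K1)] If $|H:T|=2$, then $X_T=\Res_TX_H$.
\item[(K2)] If $|H:T|$ is odd, then $\Res_TX_H$ is the set of $H$-fixed elements of $X_T$, and each $H$-invariant subspace of $T^*$ contains an even number of the other elements of $X_T$.
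\end{enumerate}
\end{definition}

Condition (K2) is equivalent to saying that $X_T+\Res_TX_H$ meets every $H$-invariant subspace in an even number of elements. Indeed, the invariant lines give its first half.

\begin{theorem}\label{main section}
Let $G$ be a finite group. The formula
$$\lambda(T,S)=f(T)+d_{X_T}(S)$$
defines an isomorphism $U(G)\oplus K(G)\to\Lambda_\Gamma(G)$. Thus
$$\Gamma(G)^\times\cong B(G)^\times\times K(G).$$
\end{theorem}
\begin{proof}
Let $\lambda\in\Lambda_\Gamma(G)$. After subtracting $f(T)=\lambda(T,T)$, Lemma~\ref{normal} gives $\lambda(T,S)=d_{X_T}(S)$ for a unique invariant family $(X_T)$. Fix a prime pair $(H,T)$, and put $Y=X_T+\Res_TX_H$. By (\ref{restriction}), the function $a$ of Lemma~\ref{compare} satisfies
$$a(S)=d_Y(S)+a(T)\qquad(S\leq T).$$

Suppose that $|H:T|=2$. Let $\chi\in T^*-\{0\}$, with kernel $M$. If $M\normal H$, then $a(M)=a(T)$ by Lemma~\ref{stable}. Otherwise let $\chi'$ be the other $H$-conjugate of $\chi$. The subgroups $S=M\cap\ker\chi'$ and $M''=\ker(\chi+\chi')$ are normal in $H$, hence stable. Since $|M:S|=|M'':S|=|T:M''|=2$, the same lemma gives
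$$a(M)=a(S)=a(M'')=a(T).$$
In both cases $d_Y(M)=0$, that is, $\chi\notin Y$. This proves (K1).

Suppose that $|H:T|$ is odd. Let $W\leq T^*$ be $H$-invariant, and put $S=\bigcap_{\chi\in W}\ker\chi$. Both $S$ and $T$ are stable, so $a(S)=a(T)=0$ by Lemma~\ref{stable}. Hence $|Y\cap W|\equiv d_Y(S)=0$ modulo~2. This proves (K2).

Conversely, let $(X_T)\in K(G)$ and $\lambda(T,S)=d_{X_T}(S)$. Clearly $\lambda(T,S)=\lambda(T,S^{\normal T})$, and it remains to check the conditions of Lemma~\ref{sylow}.

Let $S$ be stable for a prime pair $(H,T)$ of odd index. The subspace of $T^*$ vanishing on $S$ is invariant under $TN_H(S)=H$. Since $d_{X_H}(T)=0$, Condition (K2) and (\ref{restriction}) give $\lambda(H,S)=\lambda(T,S)$. By Remark~\ref{chain}, for any slice $(T,S)$ and any $g\in N_G(T,S)$ of odd order,
$$\lambda(\gen gT,\gen gS)=\lambda(\gen gT,S)=\lambda(T,S).$$
Finally, let $g$ lie in a 2-subgroup $P$ of $N_G(T,S)$. By (K1) and Remark~\ref{chain}, $X_{\gen gT}=\Res_{\gen gT}X_{PT}$. Hence
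$$\lambda(\gen gT,\gen gS)=d_{X_{PT}}(\gen gS)+d_{X_{PT}}(\gen gT),$$
which is affine on $P$.
\end{proof}

For a subgroup $M=\ker\chi$ of index 2 in $G$, put $v_M=1-\gen{G,M}_G$. This unit corresponds to the function $[S\leq M]$, and its family is $X_T=\Res_T\{\chi\}$. The space $E_\Gamma(G)$ corresponds to $f=0$ and $X_G=\emptyset$. Therefore
\begin{equation}\label{section splitting}
\Gamma(G)^\times\cong i\big(B(G)^\times\big)\times\prod_{|G:M|=2}\gen{v_M}\times E_\Gamma(G),
\end{equation}
and the second bound in (\ref{bounds}) is an equality exactly when $E_\Gamma(G)=0$.

\begin{corollary}\label{nilpotent section}
Let $G$ be nilpotent, with Sylow 2-subgroup $P$. Then $\Gamma(G)^\times$ has rank $b(P)+r(G)$. A basis consists of the inflations of the units $i(u_V)$, for the simple $\Q P$-modules $V$ of real type, and the units $1-\gen{G,M}_G$, for $|G:M|=2$.
\end{corollary}
\begin{proof}
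For a prime pair $(H,T)$ of odd index, $H$ acts trivially on $T^*$. So $X_T=\Res_TX_H$ for every prime pair. All subgroups are subnormal, hence $X_T=\Res_TX_G$ for all $T$, and $E_\Gamma(G)=0$.
\end{proof}

\begin{example}
Let $G=A_5$. Condition (K2) for $(A_4,(C_2)^2)$, followed by (K1), gives $X_T=\emptyset$ for all 2-subgroups $T$. The other subgroups with $T^*\neq0$ form two conjugacy classes, dihedral of orders 6 and 10, and no condition involves their sets $X_T$. So $\Gamma(A_5)^\times\cong B(A_5)^\times\times(C_2)^2$.
\end{example}

\section{Normal Sylow 2-subgroups}\label{section range}
When the Sylow 2-subgroup is normal, $K(G)$ depends only on the action of $G$ on its Frattini quotient.

\begin{proposition}\label{closed}
Suppose that $G$ has a normal Sylow 2-subgroup $P$. Then $(X_T)\mapsto X_P$ identifies $K(G)$ with the space of $G$-invariant subsets $X\subseteq P^*-\{0\}$ such that
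$$|X\cap W|\equiv|X\cap W^g|\pmod2$$
for all $g\in G$ of odd order and all $g$-invariant subspaces $W\leq P^*$. The subspace $E_\Gamma(G)$ corresponds to the sets $X$ with no $G$-fixed element.
\end{proposition}
\begin{proof}
Identify $T^*$ with the $T$-fixed points of $(T\cap P)^*$. Since $G/P$ is solvable, (K1) and (K2) give
\begin{equation}\label{recover}
X_T=(\Res_{T\cap P}X)^T,\qquad\text{where }X=X_P.
\end{equation}
This proves injectivity and the last assertion. The congruence is the equality $\lambda(P,S)=\lambda(\gen gP,\gen gS)$, for $S=\bigcap_{\chi\in W}\ker\chi$.

Conversely, given $X$, define $X_T$ by (\ref{recover}), and let $(H,T)$ be a prime pair. Suppose first that the index is~2. A $T$-fixed element of $(T\cap P)^*$ has at most two extensions to $H\cap P$. They are fixed by $H\cap P$, and by the elements of odd order of $H$, which all lie in $T$. So they are $H$-fixed, and (K1) follows from the transitivity of $\Res$.

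Suppose that the index is odd. Then $H\cap P=T\cap P$, and the first half of (K2) is clear. Let $W\leq T^*$ be $H$-invariant, and choose $g\in H-T$ of odd order, so that $W^H=W^g$. The preimages of $W$ and $W^g$ under $P^*\to(T\cap P)^*$ are $g$-invariant and have the same $g$-fixed points. So an even number of elements of $X$ restrict into $W-W^g$. Hence $|X_T\cap(W-W^H)|$ is even.
\end{proof}

\begin{theorem}\label{range section}
For a finite group $G$, the following are equivalent:
\begin{enumerate}
\item $\rk\Gamma(H)^\times=b(H)+r(H)$ for every $H\leq G$.
\item For no odd prime $p$ does $G$ have a subquotient of one of these forms:
\begin{enumerate}
\item the dihedral group of order $2p$;
\item $V\rtimes C_p$, where $V$ is a simple $\F_2C_p$-module with $|V|>p+1$;
\item $V\rtimes C_p$, where $V$ is the sum of two non-isomorphic simple $\F_2C_p$-modules, each of cardinality $p+1$.
\end{enumerate}
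\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{section splitting}) and inflation, Condition 1 says that $E_\Gamma$ vanishes on all subquotients of $G$. Lemma~\ref{dihedral} then excludes (a). In Cases (b) and (c), the elements that generate the module $V^*$ form $(|V|-1)/p$ and $p$ orbits under $C_p$, respectively. Let $X$ be the union of two of these orbits. It has even cardinality and meets no proper submodule. By Proposition~\ref{closed}, it gives a non-zero element of $E_\Gamma(V\rtimes C_p)$. So Condition~1 implies Condition~2.

Condition 2 passes to subgroups, so for the converse it suffices to prove $E_\Gamma(G)=0$. By Lemma~\ref{dihedral}, $G$ has a normal Sylow 2-subgroup $P$. Let $(X_T)\in K(G)$, and let $(H,T)$ be a prime pair of odd index $p$. We claim that the set $Y$ of elements of $X_T$ not fixed by $H$ is empty.

Suppose that $\chi\in Y$, and let $W$ be the submodule it generates under $H/T\cong C_p$. As a quotient of $\F_2C_p$, the module $W$ is semisimple and multiplicity free. For each submodule $W'$ of $W$, the quotient of $H$ by $\bigcap_{\psi\in W'}\ker\psi$ is $(W')^*\rtimes C_p$. Since (b) and (c) are excluded, $W$ is $W_1$ or $W_1\oplus\F_2$, with $W_1$ simple of cardinality $p+1$.

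The set $W_1-\{0\}$ is a single orbit of odd length, so (K2) gives $Y\cap W_1=\emptyset$. There is at most one other non-trivial orbit in $W$. Hence $Y\cap W$ is the orbit of $\chi$, which has odd length. This contradicts (K2) and proves the claim.

Thus $X_T=\Res_TX_H$ for every prime pair. As $G/P$ is solvable, $X_P=\Res_PX_G$. So $X_G=\emptyset$ implies $X_P=\emptyset$, and $E_\Gamma(G)=0$ by Proposition~\ref{closed}.
\end{proof}

\end{document}
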